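\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}_s}
\newcommand{\J}{\mathcal{J}_\gamma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dive}{div}

\title[Smoothness at axially symmetric points]{Smoothness at axially symmetric points in the Alt--Phillips problem: the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers of the Alt--Phillips functional with exponent $\gamma\in(-2,0)$. Carducci and Tortone proved that the free boundary is smooth near regular points, and that a point with an axially symmetric blow-up is regular when $d\le 6$, or when $d=7$ and $\gamma<-0.717\ldots$

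We determine the true dimensional range of this smoothness result, for every $\gamma\in(-2,0)$, up to a bounded additive error. It holds for $d\le \frac{\pi^2}{2+\gamma}-5$ and fails for $d\ge \frac{\pi^2}{2+\gamma}+14$. In particular, the critical dimension diverges as $\gamma\to-2$, with sharp constant $\pi^2$. The second variation does not detect this: the unique singular axially symmetric cone is strictly stable for all $d\ge8$.
\end{abstract}

\maketitle

\section{Introduction}
The Alt--Phillips functional \cite{AP} is defined on non-negative functions by
\[
\J(u,B):=\int_{B}\big(|\nabla u|^2+u^\gamma\ind_{\{u>0\}}\big)\,dx,\qquad B\subset\R^d .
\]
Throughout the paper $\gamma\in(-2,0)$. In this range, introduced by De Silva and Savin \cite{DS1,DS2}, the problem connects the Alt--Caffarelli problem ($\gamma=0$) with minimal surfaces ($\gamma\to-2$). We write $\Omega_u:=\{u>0\}$ and $\beta:=2/(2-\gamma)$.

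We use the following facts from \cite{DS1}. If $u$ is a local minimizer and $x_0\in\partial\Omega_u$, then the rescalings $r^{-\beta}u(x_0+rx)$ converge, along subsequences $r\to0$, to non-zero $\beta$-homogeneous global minimizers, called blow-ups. The point $x_0$ is \emph{regular} if one of them is a half-space solution $\beta^{-\beta}(x\cdot e)_+^\beta$, $|e|=1$. Near such a point, $\Omega_u$ is one side of a $C^{1,\alpha}$ graph. The remaining, \emph{singular}, points form a set of Hausdorff dimension at most $d-3$.

Carducci and Tortone proved that the free boundary is $C^\infty$ near every regular point \cite[Theorem 1.1]{CT}; see also \cite{CLW}, and \cite{RR} for positive exponents. It remains to decide which points are regular. For $\gamma=0$ all points are regular exactly when $d\le6$ \cite{CJK,DJ,JS,OAI}. For $\gamma$ close to $-2$ this happens exactly when $d\le7$ \cite{DS2,Z}. For positive exponents we refer to \cite{FR,KS,SY}.

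\subsection{The auxiliary formulation}
As in \cite{AP,DS1,CT}, we work with $w:=\beta u^{1/\beta}$. Setting $s:=\beta\gamma\in(-1,0)$, we have $\J(u,B)=\beta^{-s}\E(w,B)$, where
\[
\E(w,B):=\int_{B\cap\{w>0\}}w^s\big(1+|\nabla w|^2\big)\,dx .
\]
The Euler--Lagrange system is
\begin{equation}\label{e:EL}
\M[w]:=\Delta w-\frac s2\,\frac{1-|\nabla w|^2}{w}=0\quad\text{in }\Omega_w,\qquad w^s\big(1-|\nabla w|^2\big)=0\quad\text{on }\partial\Omega_w .
\end{equation}
We use the abbreviations
\[
m:=1+s=\frac{2+\gamma}{2-\gamma}\in(0,1),\qquad k:=d-2,\qquad N:=d+s=k+1+m .
\]

\subsection{$C^\infty$ regularity of axially symmetric points}
A function is \emph{axially symmetric} if, after a rotation, it depends only on $|x'|$ and $x_d$, where $x=(x',x_d)$. We call a free boundary point \emph{axially symmetric} if at least one blow-up at that point is axially symmetric. No symmetry of $u$ itself is required, and every regular point is of this kind.

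By \cite[Theorem 1.4]{CT}, axially symmetric minimizing cones are one-dimensional provided that
\begin{equation}\label{e:CT}
d\le 6,\qquad\text{or}\qquad d=7\ \text{ and }\ \gamma<\frac{10-8\sqrt5}{11}\approx-0.717 .
\end{equation}
Thus the smoothness theorem of \cite{CT} extends to axially symmetric points under \eqref{e:CT}. To our knowledge this is the best available range. Our main result identifies the optimal one up to an additive constant.

\begin{theorem}\label{t:main}
Let $\gamma\in(-2,0)$ and $d\ge3$.
\begin{enumerate}[(i)]
\item Assume that
\begin{equation}\label{e:low}
d\le\frac{\pi^2}{2+\gamma}-5 .
\end{equation}
Let $u$ be a local minimizer of $\J$ in $B_1$, and let $x_0\in\partial\Omega_u\cap B_1$ be an axially symmetric point. Then, near $x_0$, the free boundary is the graph of a smooth function, and $u^{1/\beta}$ and $u/\mathrm{dist}(\cdot,\partial\Omega_u)^\beta$ are smooth in $\overline\Omega_u$. In particular, the whole free boundary of an axially symmetric minimizer is smooth.
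\item Assume that
\begin{equation}\label{e:high}
d\ge\frac{\pi^2}{2+\gamma}+\frac{28}{2-\gamma},
\end{equation}
which is the case if $d\ge\frac{\pi^2}{2+\gamma}+14$. Then there is an axially symmetric global minimizer whose free boundary is a double cone, singular at the origin.
\end{enumerate}
\end{theorem}

Hence the first dimension in which an axially symmetric singularity can occur is
\[
\frac{\pi^2}{2+\gamma}+O(1),\qquad\text{uniformly for }\gamma\in(-2,0).
\]
For example, if $\gamma=-1.99$, smoothness holds for $d\le981$ and fails for $d\ge994$.

The theorem has two limitations. First, for each $\gamma$ it leaves at most $19$ dimensions undecided. Second, it gives no new bound on the first dimension in which an arbitrary singularity occurs. Some assumption on $x_0$ is necessary in (i), since Zahl \cite{Z} has constructed an $O(4)\times O(4)$-invariant singular minimizer in $\R^8$ for $\gamma$ close to $-2$.

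\subsection{The double cone}
There is exactly one candidate for an axially symmetric singularity. It is the analogue of the cone of Alt and Caffarelli \cite{AC}, whose minimality in $\R^7$ was proved by De Silva and Jerison \cite{DJ}. Its minimality is governed by its opening angle.

\begin{theorem}\label{t:cone}
Let $\gamma\in(-2,0)$ and $d\ge3$. Apart from $(\pm x_d)_+$, there is exactly one axially symmetric cone $w$ in the sense of Definition \ref{d:cone}. It is even in $x_d$, and $\Omega_w=\{|x_d|<|x'|\tan\theta_0\}$ for some $\theta_0\in(0,\pi/2)$. Set $\kappa:=\pi/(2\theta_0)$.
\begin{enumerate}[(i)]
\item If $d\ge8$ and $\kappa\ge N$, then $w$ is not a global minimizer of $\E$.
\item If $d\ge14$ and $(1+m)\kappa+2k/\kappa\le N$, then $w$ is a global minimizer of $\E$.
\end{enumerate}
\end{theorem}

We call $w$ the \emph{double cone}. Both criteria come from one explicit family of functions lying below $w$, whose free boundaries are the hypersurfaces $\mathrm{Re}\,(|x'|+ix_d)^\kappa=\lambda$. Every member of the family satisfies the free boundary condition exactly. This is needed for $s<0$, because any other slope at the free boundary makes $\M$ unbounded. The family provides a competitor in case (i) and a foliation by subsolutions in case (ii).

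Deducing minimality from foliations by sub- and supersolutions is a classical method; see \cite{DPP} for the Simons cone and \cite{DJ,SY} for free boundaries. Calibrations for negative exponents appear in \cite{DS1,Z}.

\subsection{Stability of the double cone}
The range \eqref{e:CT} is deduced in \cite{CT} from the stability inequality $Q(f)\ge0$, where
\[
Q(f):=\int_{\Omega_w}w^s|\nabla w|^2\big(|\nabla f|^2-\mathcal A_w^2f^2\big)\,dx,\qquad \mathcal A_w^2:=\Big|\nabla\frac{\nabla w}{|\nabla w|}\Big|^2 .
\]
This inequality cannot give any information beyond dimension seven.

\begin{theorem}\label{t:stable}
Let $\gamma\in(-2,0)$ and $d\ge8$. The double cone is strictly stable, in the sense that
\[
Q(f)\ge\frac{(1+m)^2}{4}\int_{\Omega_w}w^s|\nabla w|^2\frac{f^2}{|x|^2}\,dx\qquad\text{for every }f\in C_c^\infty(\R^d\setminus\{0\}).
\]
\end{theorem}

Thus the double cone is strictly stable but not minimizing whenever $8\le d\le\frac{\pi^2}{2+\gamma}-5$. For positive exponents, a gap between stability and minimality is known for the radial cone \cite{CT2}.

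\subsection{The limit $\gamma\to-2$}
The following heuristic, which is not used in the proofs, explains the constant $\pi^2$. For small $m$ the energy is close to a multiple of the perimeter, and the double cone is thin: $\theta_0^2\approx m/d$. In high dimension, the catenoid with unit neck lies in a slab of half-width about $\pi/(2d)$. Joining the two sheets by a catenoidal neck therefore saves area when $\theta_0<\pi/(2d)$, that is, when $d<\pi^2/(4m)\approx\pi^2/(2+\gamma)$.

\subsection{Structure of the paper}
Section \ref{s:cones} classifies the axially symmetric cones and estimates the profile of the double cone. Section \ref{s:fol} constructs the foliation and derives an energy identity. Theorems \ref{t:cone} and \ref{t:main} are proved in Section \ref{s:min}, and Theorem \ref{t:stable} in Section \ref{s:stab}.

\section{Axially symmetric cones}\label{s:cones}
We use the coordinates $\tau:=|x'|=r\cos\theta$ and $z:=x_d=r\sin\theta$, where $r=|x|$ and $|\theta|\le\pi/2$.

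\begin{definition}[Axially symmetric cones]\label{d:cone}
An axially symmetric cone is a continuous function $w=rg(\theta)\ge0$, $w\not\equiv0$, with the following properties away from the axis $\{\tau=0\}$: the set $\Omega_w$ is locally one side of a smooth hypersurface, $w$ is smooth in $\overline\Omega_w$, and \eqref{e:EL} holds.
\end{definition}

By \cite[Proposition 2.2]{CT}, it is enough to check that $w$ and $\partial\Omega_w$ are of class $C^{1,\alpha}$ for some $\alpha>-s$, and that \eqref{e:EL} holds pointwise; smoothness then follows.

\subsection{The profile equation}
On $\{g>0\}$ we define
\[
a:=g-g'\tan\theta,\qquad h:=\frac{1-g^2-g'^2}{2g},\qquad \mu:=-g''-g .
\]
Then $w_\tau=a\cos\theta$ and $r\Delta w=ka-\mu$, so that $\M[w]=0$ reads
\begin{equation}\label{e:ode}
\mu=ka+(1-m)h .
\end{equation}
Differentiating the definitions gives
\begin{equation}\label{e:der}
a'=(a+\mu)\tan\theta,\qquad (gh)'=\mu g',
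\end{equation}
and therefore, by \eqref{e:ode},
\begin{equation}\label{e:system}
(a\cos^{k+1}\theta)'=(1-m)\,h\sin\theta\cos^k\theta,\qquad (g^mh)'=\frac km\,a\,(g^m)' .
\end{equation}
Let $\theta_+<\pi/2$ be the right endpoint of a component of $\{g>0\}$. There $g=0$, $g'=-1$, $a=\tan\theta_+$, and $h$ is bounded. Hence
\begin{equation}\label{e:avg}
h(\theta)=\frac km\,\frac1{g(\theta)^m}\int_\theta^{\theta_+}a\,(-g^m)' .
\end{equation}
If $g$ decreases on $[\theta,\theta_+]$, this says that $\frac mkh(\theta)$ is an average of $a$ over that interval.

We also use the profile $f:=(g/\beta)^\beta$ of $u$. The equation $\Delta u=\frac\gamma2u^{\gamma-1}$ becomes
\begin{equation}\label{e:f}
(f'\cos^k\theta)'=\Big(\frac\gamma2f^{\gamma-1}-\beta(\beta+k)f\Big)\cos^k\theta<0 .
\end{equation}

\subsection{Classification}
\begin{proposition}\label{p:class}
Let $d\ge3$. Apart from $(\pm z)_+$, there is exactly one axially symmetric cone. Its profile is even, $\{g>0\}=(-\theta_0,\theta_0)$ with $\theta_0<\pi/2$, and $g'<0$ on $(0,\theta_0]$.
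\end{proposition}

\begin{proof}
\textit{Step 1: the positivity set.}
Let $I=(\theta_-,\theta_+)$ be a component of $\{g>0\}$ in $(-\pi/2,\pi/2)$. By \eqref{e:f}, $f'\cos^k\theta$ is strictly decreasing on $I$. If an endpoint of $I$ is $\pm\pi/2$, then $f'\cos^k\theta$ tends to zero there, because $f$ is bounded and $\cos^{-k}\theta$ is not integrable. So $\theta_+=\pi/2$ forces $g'>0$ on $I$, and $\theta_-=-\pi/2$ forces $g'<0$ on $I$. After a reflection we may thus assume that $\theta_+<\pi/2$. Write $I\cap\{g'<0\}=(\theta_c,\theta_+)$. Either $\theta_c=-\pi/2$, or $\theta_c\in I$ is the only critical point of $g$ in $I$.

Suppose that $\theta_+=0$, and let $S(\theta):=\sup_{[\theta,0]}|a|$. Since $a(0)=0$, \eqref{e:system} and \eqref{e:avg} give $S(\theta)\le C\int_\theta^0S$ on compact subsets of $(\theta_c,0]$. Hence $a\equiv0$ and $g=-\sin\theta$ there. It follows that $I=(-\pi/2,0)$.

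Suppose that $\theta_+\neq0$. We claim that $a$ has the sign of $\theta_+$ on $(\theta_c,\theta_+]$. This is clear at $\theta_+$, and at points $\theta\ge0$, where $a=g+|g'|\tan\theta$. As long as $a$ keeps its sign on $[\theta,\theta_+]$, so does $h$, by \eqref{e:avg}. For $\theta<0$, \eqref{e:system} then shows that $|a|\cos^{k+1}\theta$ increases as $\theta$ decreases. This proves the claim.

If $\theta_c=-\pi/2$, we obtain $|g'|\ge c\cos^{-k}\theta$ near $-\pi/2$, which is impossible since $g$ is bounded. Thus $\theta_c\in I$ and $\theta_->-\pi/2$. Since $a(\theta_c)=g(\theta_c)>0$, the claim gives $\theta_+>0$. By symmetry, $\theta_-<0$.

The components $(-\pi/2,0)$ and $(0,\pi/2)$ cannot both occur, because the free boundary is one-sided. So either $w=(\pm z)_+$, or there is a single component, with $-\pi/2<\theta_-<0<\theta_+<\pi/2$. In the latter case we call $g$ a band.

\smallskip
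\textit{Step 2: symmetry and uniqueness.}
A band with $g'(0)=0$ is even and is determined by $g(0)$. It is therefore enough to exclude two situations:
\begin{enumerate}[(A)]
\item $g_1$ is a band with $g_1'(0)>0$, and $g_2(\theta):=g_1(-\theta)$;
\item $g_1,g_2$ are even bands with $g_1(0)>g_2(0)$.
\end{enumerate}
By \eqref{e:f},
\[
\big((f_1'f_2-f_1f_2')\cos^k\theta\big)'=\frac\gamma2f_1f_2\big(f_1^{\gamma-2}-f_2^{\gamma-2}\big)\cos^k\theta,
\]
which is positive where $f_1>f_2>0$. In both cases $f_1/f_2$ is thus increasing for $\theta>0$, and $g_1>g_2$ on $\{\theta>0,\ g_2>0\}$.

For $0<t<t_*:=\max g_2$, let $\theta_i(t)$ be the point of the decreasing branch of $g_i$ at which $g_i=t$, and let $v_i(t):=|g_i'(\theta_i(t))|$. Then $\theta_1>\max\{\theta_2,0\}$. Set
\[
G(t):=t^s(v_1^2-v_2^2)=2t^m\big(h_2(\theta_2)-h_1(\theta_1)\big).
\]
Then $G(0^+)=0$ and, by \eqref{e:system},
\[
G'(t)=-2k\,t^s\big(v_1\tan\theta_1-v_2\tan\theta_2\big).
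\]
In particular $G'<0$ wherever $G\ge0$. Moreover $G>0$ just below $t_*$. In case (B) this holds because $v_2(t_*)=0<v_1(t_*)$. In case (A) it holds because $G(t_*)=0$ and $\theta_2<0<\theta_1$ near $t_*$. Consequently $G$ is positive and decreasing on $(0,t_*)$, which contradicts $G(0^+)=0$.

\smallskip
\textit{Step 3: existence.}
For $c\in(0,1]$, solve \eqref{e:ode} for $\theta\ge0$ with $g(0)=c$ and $g'(0)=0$. By \eqref{e:f}, $g'<0$ as long as $g>0$. Drop the term $f^{\gamma-1}$ from \eqref{e:f}. The even solution of the resulting linear equation has a first zero $\theta_*<\pi/2$, again because $\cos^{-k}\theta$ is not integrable. By Sturm comparison, $g$ vanishes at some $\theta_0\le\theta_*$.

On $[0,\theta_0)$ we have $a>0$, so $g^mh$ is strictly decreasing. Where $h\ge0$ we also have $a\cos\theta\le1$. Hence $g^m(h-C_*)$ is non-decreasing there, with $C_*:=k/(m\cos\theta_*)$. These two monotonicity properties show that the open sets
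\[
\{c:\ h<0\text{ somewhere}\}\qquad\text{and}\qquad\{c:\ h>C_*\text{ somewhere}\}
\]
are disjoint. As $h(0)=(1-c^2)/(2c)$, the first contains $c=1$ and the second contains all small $c$. By connectedness there is a value of $c$ for which $0\le h\le C_*$ on $[0,\theta_0)$. For this value $g''$ is bounded and $g^s(1-g^2-g'^2)=2g^mh\to0$ at $\theta_0$. The even extension of $g$ gives a solution of \eqref{e:EL} which is $C^{1,1}$, hence smooth, up to the free boundary away from the origin.
\end{proof}

\subsection{Estimates for the double cone}
From now on $w=rg(\theta)$ is the double cone. We set
\[
c_0:=\cos\theta_0,\qquad h_0:=h(\theta_0)=\frac km\tan\theta_0,\qquad X:=h_0\tan\theta_0=\frac km\tan^2\theta_0 .
\]

\begin{lemma}\label{l:est}
Let $d\ge8$. Then:
\begin{enumerate}[(a)]
\item $1\le X\le2$; in particular $\theta_0<\pi/6$ and $\kappa>3$;
\item $0<w_\tau\le\sin\theta_0$ and $-\tau w_{\tau\tau}\le2w_\tau$ in $\overline\Omega_w\setminus\{0\}$;
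\item $g(\theta)=\Lambda(\cos\theta-c_0)$, where $\Lambda$ is smooth and concave on $[0,1-c_0]$, $\Lambda'>0$, and
\[
(1-m)\max|\Lambda''|\le4\min|\Lambda''| ;
\]
\item if $m\le1/4$, then $X\le1+4m/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $[0,\theta_0]$. There $a>0$, so $h,\mu>0$ by \eqref{e:avg} and \eqref{e:ode}, and $a$ is increasing by \eqref{e:der}. Hence \eqref{e:avg} gives $ka\le mh\le mh_0$. By \eqref{e:ode} and \eqref{e:der},
\begin{equation}\label{e:basic}
\frac km\,a\le\mu\le h\le h_0,\qquad h'=(mh-ka)\frac{|g'|}{g}\ge0,\qquad\mu'\ge0 .
\end{equation}

(a) Integrating $g''+g=-\mu$ against $\cos\theta$ and against $\sin(\theta_0-\theta)$, we find
\begin{equation}\label{e:moments}
c_0=\int_0^{\theta_0}\mu\cos\theta\,d\theta,\qquad g(0)=\int_0^{\theta_0}\mu\,(\tan\theta_0-\tan\theta)\cos\theta\,d\theta .
\end{equation}
The first identity and $\mu\le h_0$ give $X\ge1$. Since $k/m\ge2$, we have $a'\ge3a\tan\theta$, and so $\mu\ge\frac km g(0)\cos^{-3}\theta$. The second identity then gives $g(0)\ge g(0)X/2$. Finally, $\tan^2\theta_0\le2m/k<1/3$.

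(b) The function $A:=w_\tau=a\cos\theta$ satisfies $A'=\mu\sin\theta$ and $A(\theta_0)=\sin\theta_0$. Thus $0<A\le\sin\theta_0$ and, by (a),
\[
A\ge\sin\theta_0-h_0(\cos\theta-c_0)\ge\sin\theta_0-\frac X2\,\frac{\sin^2\theta_0-\sin^2\theta}{\sin\theta_0}\ge\frac{\sin^2\theta}{\sin\theta_0}.
\]
Therefore $-\tau w_{\tau\tau}=\mu\sin^2\theta\cos\theta\le h_0A\sin\theta_0\le2A$.

(c) Put $q:=\cos\theta-c_0$. The function $\Lambda$ is smooth because $g$ is smooth and even. Also $\Lambda'=-g'/\sin\theta>0$, including at $\theta=0$, where $g''(0)<0$. Since $(g''\sin\theta-g'\cos\theta)'=(g''+g)'\sin\theta$, we have
\begin{equation}\label{e:second}
\Lambda''(q)=\frac1{\sin^3\theta}\int_0^\theta(g''+g)'(t)\sin t\,dt=-\frac1{\sin^3\theta}\int_0^\theta\mu'(t)\sin t\,dt\le0 .
\end{equation}
By concavity and $\Lambda'(0)=1/\sin\theta_0$, we get $g(0)\le\tan(\theta_0/2)$. Hence $h\ge h(0)\ge\cot\theta_0$, and $\mu\ge(1-m)\cot\theta_0$.

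Let $L:=(1+m/k)h_0/c_0$. By \eqref{e:der}, $\mu\le a'/\sin\theta\le L$, and so
\begin{equation}\label{e:aL}
a(\theta_0)-a\le Lq .
\end{equation}
Using \eqref{e:basic} and $q\Lambda'\le\Lambda$, we deduce $h'/\sin\theta\le kLq\,\Lambda'/\Lambda\le kL$. Thus
\[
k(1-m)\cot\theta_0\le\frac{\mu'}{\sin\theta}\le(2-m)kL .
\]
Moreover,
\begin{equation}\label{e:sin}
\frac{\sin^3\theta}{3}\le\int_0^\theta\sin^2t\,dt\le\frac{\sin^3\theta}{3c_0}.
\end{equation}
We insert these bounds in \eqref{e:second}, and use $X\le2$ and $c_0^{-2}\le1+2m/k$. Since $k\ge6$,
\[
(1-m)\frac{\max|\Lambda''|}{\min|\Lambda''|}\le(2-m)\Big(1+\frac mk\Big)\frac X{c_0^2}\le4\Big(1-\frac m2\Big)\Big(1+\frac m6\Big)\Big(1+\frac m3\Big)\le4 .
\]
The last step is the inequality between the arithmetic and geometric means.

(d) By concavity of $\Lambda$, we have $q(t)\le q(\theta)g(t)/g(\theta)$ for $t\in[\theta,\theta_0]$. So the average of $q$ in the sense of \eqref{e:avg} is at most $\frac m{1+m}q(\theta)$. With \eqref{e:aL} this gives $h_0-h\le kLq/(1+m)$, and then
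\[
h_0-\mu=k\big(a(\theta_0)-a\big)+(1-m)(h_0-h)\le\frac{2kL}{1+m}\,q .
\]
We insert this in the first identity of \eqref{e:moments}. Since $\int_0^{\theta_0}q\cos\theta\,d\theta=\int_0^{\theta_0}\sin^2\theta\,d\theta$, \eqref{e:sin} yields
\[
X-\eta X^2\le1,\qquad\text{where }\ \eta:=\frac{2m(1+m/k)}{3(1+m)}\le\frac16 .
\]
The function $t-\eta t^2$ is strictly increasing on $[1,2]$. Its value at $t=1+4m/5$ is at least $1$ provided that
\[
5(1+m/6)(1+4m/5)^2\le6(1+m).
\]
This holds at $m=0$ and at $m=1/4$, and hence on $[0,1/4]$ by convexity.
\end{proof}

\section{A foliation around the double cone}\label{s:fol}
In this section $d\ge8$. We construct two families $W_\lambda^\pm$, $\lambda\ge0$, with $W_0^\pm=w$, whose graphs foliate $\R^d\times(0,\infty)$.

\subsection{The lower family}
Since $\kappa\theta_0=\pi/2$, we can write
\[
g(\theta)=\Gamma(\cos\kappa\theta),\qquad\text{where }\ \Gamma:=\Lambda\circ\phi,\quad \phi(y):=\cos\Big(\frac{\arccos y}{\kappa}\Big)-c_0 .
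\]
The functions $\phi$ and $\Gamma$ are smooth on $[0,1]$, vanish at $0$, and have positive derivative. We define
\begin{equation}\label{e:lower}
W_\lambda^-:=r\,\Gamma(y),\qquad y:=\cos\kappa\theta-\varepsilon,\qquad \varepsilon:=\lambda r^{-\kappa},
\end{equation}
on the set $\{|\theta|<\theta_0,\ y>0\}$, and $W^-_\lambda:=0$ elsewhere. For an increasing function $F$ with $F(0)=0$, we set
\[
\RR[F](y):=-\frac{2yF''}{F'}-(1-m)\Big(1-\frac{yF'}{F}\Big).
\]

\begin{lemma}\label{l:lower}
For $\lambda>0$, on $\{W^-_\lambda>0\}$ we have
\begin{equation}\label{e:Mlower}
r\,\M[W_\lambda^-]=\kappa\,\varepsilon\,\Gamma'(y)\Big(N-(1+m)\kappa+\kappa\,\RR[\Gamma](y)-k\,\mathcal T(\theta,y)\Big),
\end{equation}
where $0<\mathcal T\le2/\kappa$. Moreover $\big|1-|\nabla W_\lambda^-|^2\big|\le CW_\lambda^-/|x|$, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $W=W^-_\lambda$ and $T(\theta):=\tan\theta\sin\kappa\theta$. We have $ry_r=\kappa\varepsilon$ and $\varepsilon^2+\sin^2\kappa\theta=1-y^2-2y\varepsilon$. Therefore
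\begin{align*}
r(W_{\tau\tau}+W_{zz})&=\Gamma+2\kappa\varepsilon\Gamma'-\kappa^2(y+2\varepsilon)\Gamma'+\kappa^2(1-y^2-2y\varepsilon)\Gamma'',\\
rW_\tau/\tau&=\Gamma+\kappa\varepsilon\Gamma'+\kappa\Gamma'\,T(\theta),\\
|\nabla W|^2&=\Gamma^2+2\kappa\varepsilon\Gamma\Gamma'+\kappa^2(1-y^2-2y\varepsilon)\Gamma'^2 .
\end{align*}
Let $\vartheta\in(|\theta|,\theta_0)$ be defined by $\cos\kappa\vartheta=y$. The same formulas, with $\varepsilon=0$ and with $\vartheta$ in place of $\theta$, hold for $w$ at the angle $\vartheta$. Subtracting the equation $\M[w]=0$ at that angle, we obtain
\[
r\,\M[W]=\kappa\varepsilon\Gamma'\Big(k+2+s-2\kappa-2\kappa\frac{y\Gamma''}{\Gamma'}-s\kappa\frac{y\Gamma'}{\Gamma}\Big)-k\kappa\Gamma'\big(T(\vartheta)-T(\theta)\big).
\]
This is \eqref{e:Mlower} with
\[
\mathcal T:=\frac{T(\vartheta)-T(\theta)}{\cos\kappa\theta-\cos\kappa\vartheta}=\frac{1+\tan^2t}{\kappa}+\tan t\cot\kappa t
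\]
for some $t\in(|\theta|,\vartheta)$, by Cauchy's mean value theorem. Since $\kappa\ge2$ and $\kappa t<\pi/2$, we have $0<\kappa\cot\kappa t\le2\cot2t=(1-\tan^2t)/\tan t$. Hence $0<\mathcal T\le2/\kappa$.

Finally, since $\varepsilon\le1$,
\[
1-|\nabla W|^2=2\Gamma\,h(\vartheta)-2\kappa\varepsilon\Gamma\Gamma'+2\kappa^2\varepsilon y\Gamma'^2=O(\Gamma).\qedhere
\]
\end{proof}

The term $\RR[\Gamma]$ has a pointwise lower bound, which we use to prove minimality. It also has a divergence structure, which we use to disprove minimality.

\begin{lemma}\label{l:R}
On $(0,1]$ we have
\begin{equation}\label{e:R}
\RR[\Gamma]\ge0\qquad\text{and}\qquad\Gamma^s\Gamma'^2\big(\RR[\Gamma]-m\big)=-\big(y\,\Gamma^s\Gamma'^2\big)' .
\end{equation}
\end{lemma}

\begin{proof}
The identity follows by expanding the derivative. To prove the inequality, let $F$ be concave and increasing with $F(0)=0$. Then $F\ge yF'$ and $F-yF'\le\frac12y^2\max|F''|$. Consequently
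\begin{equation}\label{e:crit}
(1-m)\max|F''|\le4\min|F''|\quad\Longrightarrow\quad\RR[F]\ge0 .
\end{equation}
By Lemma \ref{l:est}(c), $\RR[\Lambda]\ge0$.

Next we apply the first equality in \eqref{e:second} to the function $\cos(\alpha/\kappa)$. For $y=\cos\alpha$ it gives
\[
-\phi''(y)=\frac{1-\kappa^{-2}}{\kappa\sin^3\alpha}\int_0^\alpha\frac{2\sin(t/\kappa)}{3\sin2t}\,(\sin^3t)'\,dt .
\]
The quotient $\sin(t/\kappa)/\sin 2t$ is positive and increasing on $(0,\pi/2)$. So $-\phi''$ is positive and monotone, and $-\phi''(1)=(1-\kappa^{-2})/(3\kappa^2)$. Direct differentiation gives $-\phi''(0)=c_0/\kappa^2$. As $\kappa\ge2$, \eqref{e:crit} applies, and $\RR[\phi]\ge0$. We conclude by the chain rule
\[
\RR[\Lambda\circ\phi]=\RR[\phi]+\frac{y\phi'}{\phi}\,\RR[\Lambda]\circ\phi .\qedhere
\]
\end{proof}

\subsection{The upper family}
We regard $w$ as a function of $(\tau,z)$, and define
\[
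W_\lambda^+(x):=\omega(\tau)\,w(\varrho(\tau),z),
\]
where
\[
\varrho:=(\tau^4+\lambda)^{1/4},\qquad\xi:=\frac{\tau^2}{\varrho^2}\in[0,1],\qquad\omega:=\big(1-(1-\xi^3)\sin^2\theta_0\big)^{-1/2}.
\]
The factor $\omega$ restores the free boundary condition.

\begin{lemma}\label{l:upper}
For $\lambda>0$, on $\{W^+_\lambda>0\}$ we have $\big|1-|\nabla W_\lambda^+|^2\big|\le CW_\lambda^+/|x|$, with $C$ independent of $\lambda$. If $d\ge14$, then $\M[W_\lambda^+]\le0$ there.
\end{lemma}

\begin{proof}
Let $W=W^+_\lambda$. It is smooth across the axis, so we may assume $\tau>0$. Below, $w$ and its derivatives are evaluated at $(\varrho,z)$. We compute
\[
\varrho'^2=\xi^3,\qquad\Delta\varrho-\frac k\varrho=\frac{1-\xi}{\varrho}\big(3\xi(1+\xi)-k\big),\qquad\omega'=-3\sin^2\theta_0\,\frac{\omega^3\xi^3(1-\xi^2)}{\tau}\le0 .
\]
By the definition of $\omega$,
\[
1-|\nabla W|^2=\omega^2\Big(1-|\nabla w|^2-(1-\xi^3)(\sin^2\theta_0-w_\tau^2)\Big)-2\omega\omega'\varrho'ww_\tau-\omega'^2w^2 .
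\]
The functions $1-|\nabla w|^2$ and $\sin^2\theta_0-w_\tau^2$ are smooth and $0$-homogeneous, and they vanish on the free boundary. Also $|\omega'|\le C/\varrho$. So the right-hand side is $O(w/\varrho)$. The first claim follows, since $|x|\le C\varrho$ on $\{W>0\}$.

Using $\M[w]=0$, we find
\begin{align*}
\frac{W\M[W]}{\omega^2}&=ww_\tau\Big(\Delta\varrho-\frac k\varrho\Big)-(1-\xi^3)ww_{\tau\tau}\\
&\quad+\frac s2(1-\xi^3)(\sin^2\theta_0-w_\tau^2)+(2+s)\frac{\omega'}{\omega}\varrho'ww_\tau+w^2\Big(\frac{\Delta\omega}{\omega}+\frac s2\,\frac{\omega'^2}{\omega^2}\Big).
\end{align*}
By Lemma \ref{l:est}(b) and $1-\xi^3\le3(1-\xi)$, the first line is at most $(12-k)(1-\xi)ww_\tau/\varrho\le0$. Every term in the second line is non-positive, once we know that $\Delta\omega\le0$. To check this, we use $1-\xi^2=\lambda\xi^2/\tau^4$ to write
\[
-\tau^k\omega'=3\lambda\sin^2\theta_0\;\tau^{k-5}\,\xi^{1/2}\Big(\frac{\xi^3}{c_0^2+\xi^3\sin^2\theta_0}\Big)^{3/2}.
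\]
This is increasing in $\tau$, because $\xi$ is. Hence $\Delta\omega=\tau^{-k}(\tau^k\omega')'\le0$.
\end{proof}

\subsection{The energy identity}
On their positivity sets, the functions $W^\pm_\lambda(x)$ are smooth in $(x,\lambda)$ up to $\lambda=0$, and $\pm\partial_\lambda W_\lambda^\pm>0$. For fixed $x$, $W^-_\lambda(x)$ vanishes for large $\lambda$, while $W^+_\lambda(x)\to\infty$. Hence every point $(x,t)\in\R^d\times(0,\infty)$ lies on the graph of exactly one function $W$ of the two families. We set
\[
P(x,t):=\nabla W(x),\qquad \mathfrak m(x,t):=\M[W](x).
\]
By the implicit function theorem, $P$ is smooth up to the graph of $w$ from each side, and it is continuous across that graph. So $P$ is locally Lipschitz in $\R^d\times(0,\infty)$. By Lemmas \ref{l:lower} and \ref{l:upper},
\begin{equation}\label{e:flux}
t^s\big|1-|P(x,t)|^2\big|\le C\,t^m/|x| .
\end{equation}

We call $v\ge0$ a \emph{competitor} in a ball $B$ if $v^\beta-w^\beta\in H^1_0(B)$ and $\E(v,B)<\infty$. We write $v_\delta:=\max\{v,\delta\}$.

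\begin{proposition}\label{p:identity}
If $v$ is a bounded competitor in $B$, then
\begin{equation}\label{e:identity}
\E(v,B)-\E(w,B)=\int_{B\cap\{v>0\}}v^s|\nabla v-P(x,v)|^2\,dx+2\lim_{\delta\to0}\int_B\int_{v_\delta}^{w_\delta}t^s\,\mathfrak m(x,t)\,dt\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Differentiating $P(x,W(x))=\nabla W(x)$ gives $\dive_xP+P\cdot\partial_tP=\Delta W$. Therefore the locally Lipschitz vector field $Y:=t^s(2P,|P|^2-1)$ satisfies $\dive_{x,t}Y=2t^s\mathfrak m$. Its downward flux through the graph of a positive function $\varphi$ is
\[
\mathcal C(\varphi):=\int_B\varphi^s\big(2P\cdot\nabla\varphi+1-|P|^2\big)\,dx=\int_B\varphi^s\big(1+|\nabla\varphi|^2-|\nabla\varphi-P|^2\big)\,dx,
\]
where $P=P(x,\varphi(x))$.

Fix $0<\delta<K$ with $v,w\le K$ in $B$. Let $\varphi$ be Lipschitz, with $\delta\le\varphi\le K$ and $\varphi=w_\delta$ on $\partial B$. The divergence theorem gives
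\[
\mathcal C(\varphi)-\mathcal C(w_\delta)=2\int_B\int_{\varphi}^{w_\delta}t^s\,\mathfrak m\,dt\,dx .
\]
Since $Y$ is Lipschitz on $\overline B\times[\delta,K]$, approximation in $H^1$ extends this identity to $\varphi=v_\delta$. By \eqref{e:flux}, the sets $\{v\le\delta\}$ and $\{w\le\delta\}$ contribute $O(\delta^m)$ to $\mathcal C(v_\delta)$ and $\mathcal C(w_\delta)$. Moreover $P$ is bounded and $P(x,w)=\nabla w$. Letting $\delta\to0$ gives \eqref{e:identity}.
\end{proof}

\section{Minimality and smoothness}\label{s:min}

\subsection{The two criteria}
\begin{proof}[Proof of Theorem \ref{t:cone}]
Existence and uniqueness are contained in Proposition \ref{p:class}.

\smallskip
\textit{Proof of (i).}
Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For large $R$, define $v_R$ by \eqref{e:lower} with $\lambda$ replaced by $\chi(r/R)$. This function is Lipschitz, and it is comparable to the distance near its free boundary. Hence it is a competitor in $B_{2R}$.

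The difference $\nabla v_R-P(x,v_R)$ vanishes in $B_R$ and is $O(R^{-\kappa})$ in $B_{2R}\setminus B_R$. In that annulus $|\partial_\theta y|$ is bounded below near $\{y=0\}$, so the integral of $v_R^s$ over the positivity set is $O(R^N)$. The first term on the right of \eqref{e:identity} is therefore $O(R^{N-2\kappa})$, which tends to zero.

For the second term we use $(r,\theta,y)$ as coordinates, with $t=r\Gamma(y)$ and $\varepsilon=\cos\kappa\theta-y>0$. As $R\to\infty$, the region $\{v_R<t<w\}$ increases to $\{W_1^-<t<w\}=\{r<\varepsilon^{-1/\kappa}\}$. We insert \eqref{e:Mlower} and integrate first in $r$, using $\int_0^{\varepsilon^{-1/\kappa}}r^{N-1}\,dr=\varepsilon^{-N/\kappa}/N$. This gives
\[
\lim_{R\to\infty}\big(\E(v_R,B_{2R})-\E(w,B_{2R})\big)=\frac{2\kappa\,|\mathbb S^{k}|}{N}\,I,
\]
where
\[
I:=\int_0^1\int_{\{|\theta|<\theta_0,\ \cos\kappa\theta>y\}}\Gamma^s\Gamma'^2\Big(N-\kappa-k\mathcal T+\kappa\big(\RR[\Gamma]-m\big)\Big)\,\varepsilon^{1-N/\kappa}\cos^k\theta\,d\theta\,dy .
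\]
The integrand is bounded by $Cy^s$, because $\kappa\ge N$. This justifies the limits in $\delta$ and in $R$.

Again because $\kappa\ge N$, the function
\[
\Theta(y):=\int_{\{|\theta|<\theta_0,\ \cos\kappa\theta>y\}}(\cos\kappa\theta-y)^{1-N/\kappa}\cos^k\theta\,d\theta
\]
is continuous and non-increasing on $[0,1]$, with $\Theta(1)=0$. Also $N-\kappa-k\mathcal T<0$. By \eqref{e:R} and an integration by parts,
\[
I<-\kappa\int_0^1\big(y\,\Gamma^s\Gamma'^2\big)'\,\Theta\,dy=\kappa\int_0^1y\,\Gamma^s\Gamma'^2\,d\Theta\le0 .
\]
There is no boundary term at $y=0$, since $y\Gamma^s=O(y^m)$. Thus $v_R$ has less energy than $w$ for large $R$.

\smallskip
\textit{Proof of (ii).}
By Lemmas \ref{l:lower} and \ref{l:R}, the assumption gives $\mathfrak m\ge0$ below the graph of $w$. By Lemma \ref{l:upper}, $\mathfrak m\le0$ above it. So \eqref{e:identity} shows that $\E(w,B)\le\E(v,B)$ for every bounded competitor $v$. For a general competitor and $K>\sup_Bw$, we get
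\[
\E(w,B)\le\E(\min\{v,K\},B)\le\E(v,B)+K^s|B|,
\]
and we let $K\to\infty$.
\end{proof}

\subsection{Proof of the main result}
Set $p:=\pi^2/4$, so that $2.46<p<2.47$ and
\[
\frac{\pi^2}{2+\gamma}=\frac pm+p,\qquad\frac{28}{2-\gamma}=7(1+m).
\]

\begin{proposition}\label{p:range}
The double cone is not a global minimizer if \eqref{e:low} holds. It is a global minimizer if \eqref{e:high} holds.
\end{proposition}

\begin{proof}
Assume \eqref{e:low}. If $d=7$, this forces $\gamma\le\pi^2/12-2<-1$. So \eqref{e:CT} holds whenever $d\le7$, and in that case the claim follows from \cite[Theorem 1.4]{CT}.

Let $d\ge8$. Then $p/m\ge13-p$, so $m<1/4$ and $(1+m)^2/k<0.27$. Therefore
\[
\frac{N^2}k=d+2m+\frac{(1+m)^2}k\le\frac pm-2.26+2m .
\]
By $\theta_0^2\le\tan^2\theta_0=mX/k$ and Lemma \ref{l:est}(d),
\[
\frac{N^2\theta_0^2}{m}\le(1+0.8m)\Big(\frac pm-2.26+2m\Big)=\frac pm+0.8p-2.26+0.192m+1.6m^2<\frac pm .
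\]
Thus $\kappa>N$, and Theorem \ref{t:cone}(i) applies.

Assume now \eqref{e:high}, that is,
\begin{equation}\label{e:k}
k\ge\frac pm+p+5+7m .
\end{equation}
Since $p/m+7m\ge2\sqrt{7p}>8$, we have $k\ge16$. By Lemma \ref{l:est}(a) and the inequality $\arctan t\ge3t/(3+t^2)$,
\[
4<\frac\pi2\sqrt{\frac k{2m}}\le\kappa\le\kappa_1:=\frac\pi2\Big(\sqrt{\frac km}+\frac13\sqrt{\frac mk}\Big).
\]
The function $\Psi(t):=(1+m)t+2k/t$ is convex, and $\Psi(4)\le N$ because $k\ge6(1+m)$. It remains to check that $\Psi(\kappa_1)\le N$. Let
\[
b:=\sqrt{\frac pm}\Big(1+m+\frac{2m}p\Big),\qquad\text{so that}\qquad b^2=\frac pm+2p+4+\frac{(p+2)^2}{p}\,m\le\frac pm+8.94+8.1m .
\]
By \eqref{e:k}, $b^2\le k+1.5(1+m)$. Hence
\[
\Psi(\kappa_1)\le b\sqrt k+\frac{\pi(1+m)}{6\sqrt k}\le\frac{k+b^2}2+0.14(1+m)\le k+0.89(1+m)<N .
\]
So Theorem \ref{t:cone}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
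The singular set of an axially symmetric minimizer is invariant under rotations about the axis, and it has dimension at most $d-3$. Orbits of points off the axis have dimension $d-2$. So the singular set lies on the axis.

(i) Let $u_0$ be an axially symmetric blow-up at $x_0$. By the previous observation and \cite[Lemma 2.3 and Proposition 2.2]{CT}, the function $\beta u_0^{1/\beta}$ is a cone in the sense of Definition \ref{d:cone}. It is a global minimizer, so by Proposition \ref{p:range} it is not the double cone. By Proposition \ref{p:class} it is a half-space solution. Hence $x_0$ is regular, and the stated smoothness follows from \cite[Theorem 1.1]{CT}.

If $u$ itself is axially symmetric, then its free boundary points off the axis are regular, and those on the axis are axially symmetric. So the whole free boundary is smooth.

(ii) By Proposition \ref{p:range}, we may take $u=(w/\beta)^\beta$, where $w$ is the double cone.
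\end{proof}

\section{Stability of the double cone}\label{s:stab}
In \cite{CT,KS} the derivative $w_\tau$ is used to build destabilizing test functions. Since it is positive on the double cone, it also gives an exact expression for $Q$.

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $\nu:=\nabla w/|\nabla w|$ and $\rho:=w^s|\nabla w|^2=\beta^s|\nabla u|^2$. All the derivatives $u_i$ solve the same linear equation, so $\dive(u_i\nabla u_j-u_j\nabla u_i)=0$. Contracting with $\nu_i$ gives
\[
\dive(\rho\nabla\nu_j)=-\rho\,\mathcal A_w^2\,\nu_j .
\]
By Lemma \ref{l:est}(b), $\psi:=w_\tau/|\nabla w|$ is smooth and positive in $\overline\Omega_w\setminus\{0\}$. Since $\nu_1=\psi\,x_1/\tau$ and $\Delta(x_1/\tau)=-k\,x_1/\tau^3$, we get
\[
\dive(\rho\nabla\psi)=\rho\Big(\frac k{\tau^2}-\mathcal A_w^2\Big)\psi .
\]
As a function of $\theta$, $\psi=a\cos\theta\,(1-2gh)^{-1/2}$, and \eqref{e:der} gives $\psi'(\pm\theta_0)=0$. Hence $\rho\nabla\psi=O(w^m)$ near the free boundary, locally away from the origin. We may therefore integrate by parts without boundary terms. Writing $f=\psi\varphi$, we obtain
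\[
Q(f)=\int_{\Omega_w}\rho\,\psi^2\Big(|\nabla\varphi|^2-\frac k{\tau^2}\,\varphi^2\Big)dx .
\]
The weight $\rho\psi^2$ is $s$-homogeneous. By Lemma \ref{l:est}(a), $k/\tau^2\le(k+2m)/r^2$ in $\Omega_w$. Hardy's inequality along rays now gives
\[
Q(f)\ge\Big(\frac{(k-1+m)^2}4-k-2m\Big)\int_{\Omega_w}\rho\,\frac{f^2}{r^2}\,dx .
\]
The constant equals $(1+m)^2/4$ for $k=6$, and it is increasing for $k\ge6$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, \textit{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981).
\bibitem{AP} H.~W. Alt and D. Phillips, \textit{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. \textbf{368} (1986).
\bibitem{CJK} L.~A. Caffarelli, D. Jerison and C.~E. Kenig, \textit{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. \textbf{350} (2004).
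\bibitem{CT} M. Carducci and G. Tortone, \textit{Smoothness and stability in the Alt--Phillips problem}, arXiv:2507.10336.
\bibitem{CT2} M. Carducci and G. Tortone, \textit{Uniqueness of the blow-up for some Alt--Phillips cones}, arXiv:2606.17015.
\bibitem{CLW} L. Chen, J. Lan and Y. Wu, \textit{$C^\infty$ regularity of the Alt--Phillips functional for negative powers}, arXiv:2604.15863.
\bibitem{DPP} G. De Philippis and E. Paolini, \textit{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009).
\bibitem{DJ} D. De Silva and D. Jerison, \textit{A singular energy minimizing free boundary}, J. Reine Angew. Math. \textbf{635} (2009).
\bibitem{DS1} D. De Silva and O. Savin, \textit{The Alt--Phillips functional for negative powers}, Bull. Lond. Math. Soc. \textbf{55} (2023).
\bibitem{DS2} D. De Silva and O. Savin, \textit{Compactness estimates for minimizers of the Alt--Phillips functional of negative exponents}, Adv. Nonlinear Stud. \textbf{23} (2023).
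\bibitem{FR} X. Fern\'andez-Real, \textit{Classification of blow-ups for the Alt--Phillips problem in three dimensions}, arXiv:2606.00538.
\bibitem{JS} D. Jerison and O. Savin, \textit{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. \textbf{25} (2015).
\bibitem{KS} A. Karakhanyan and T. Sanz-Perela, \textit{Stable cones in the Alt--Phillips free boundary problem}, arXiv:2403.13059.
\bibitem{OAI} OpenAI, \textit{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), \url{https://github.com/openai/math}.
\bibitem{RR} D. Restrepo and X. Ros-Oton, \textit{$C^\infty$ regularity in semilinear free boundary problems}, Math. Ann. (2025).
\bibitem{SY} O. Savin and H. Yu, \textit{Stable and minimizing cones in the Alt--Phillips problem}, arXiv:2502.18192.
\bibitem{Z} A. Zahl, \textit{Singular Alt--Phillips minimizers in dimension eight}, arXiv:2612.37435.
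\end{thebibliography}

\end{document}
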